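\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\title{The gaps and the number of solutions \\ of Erd\H{o}s's factorial equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
This article concerns the equation $n!=a_1!\cdots a_r!$, where $n-2\ge a_1\ge\cdots\ge a_r\ge 2$.
We prove that its solutions satisfy $n-a_1=o(\log\log n)$, which answers a question of Erd\H{o}s.
We also prove that only $(\log X)^{o(1)}$ integers $n\le X$ occur in a solution, and only a power of $\log\log X$ of them if $r$ is fixed.
All the results are unconditional. The conjectured finiteness of the set of solutions remains open. \par
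As applications, we treat the binomial coefficients which are products of factorials, and the factorials which are products of consecutive integers.
\end{abstract}

\section{Introduction}
Let $n$ be a positive integer.
If $n$ is itself a product of factorials, then $n!=n\cdot (n-1)!$ writes $n!$ as a product of factorials in a trivial way.
When these identities are excluded, we are left with the equation
\begin{align}\label{eq}
n!=a_1!\,a_2!\cdots a_r!,\qquad n-2\ge a_1\ge a_2\ge\cdots\ge a_r\ge 2.
\end{align}
The number $r\ge2$ of factors is one of the unknowns. Four solutions are known:
\[
9!=7!\,3!\,3!\,2!,\qquad 10!=7!\,6!=7!\,5!\,3!,\qquad 16!=14!\,5!\,2!.
\]
Erd\H{o}s \cite{E1} asked for a proof that \eqref{eq} has finitely many solutions.
Hickerson conjectured that the list above is complete, and the case $r=2$ of this conjecture is due to Sur\'anyi (see \cite{EG} and \cite[Section B23]{Gu}).
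Luca \cite{Lu} deduced the finiteness from the $abc$ conjecture.
Without unproved hypotheses, it is unknown even for $r=2$ and $a_1=n-2$.
The unconditional work has therefore concentrated on two quantities, the gap $n-a_1$ and the number of solutions below a given bound.
We improve the known estimates for both.

The following notation is used in all sections.
The letter $p$ always stands for a prime, $v_p$ is the $p$-adic valuation, and $|x|_p=p^{-v_p(x)}$.
For a positive integer $M$, let $\omega(M)$ be the number of its distinct prime factors, and let
\[
[M]_y:=\prod_{p\le y}p^{v_p(M)}
\]
be its $y$-smooth part. We write $(n)_k:=n(n-1)\cdots(n-k+1)$.
The constants implied by $O$ and $\ll$ are absolute unless a subscript indicates otherwise.
To a solution of \eqref{eq} we attach the integers
\begin{align}\label{kJ}
k:=n-a_1\ge 2,\qquad J:=a_2!\cdots a_r!=(n)_k .
\end{align}
Let $E(X)$ be the number of pairs $(n,a_1)$ with $n\le X$ which occur in a solution of \eqref{eq}.
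Let $E_r(X)$ be the number of those which occur in a solution with exactly $r$ factors.

\bigskip

We first recall what is known on the gap.
For $r=2$, Erd\H{o}s \cite{E2} showed that $n-a_1\le 5\log\log n$ if $n$ is large. He asked whether
\begin{align}\label{question}
n-a_1=o(\log\log n);
\end{align}
see the account in \cite{Bl}. Bhat and Ramachandra \cite{BR} reduced the constant and allowed $r$ to be arbitrary. They obtained
\begin{align}\label{BRbound}
n-a_1\le\left(\frac{1}{\log 2}+o(1)\right)\log\log n .
\end{align}
For $r=2$, Habsieger \cite{Ha} gave explicit forms of \eqref{BRbound} and of the companion estimate
\begin{align}\label{Habound}
a_2\le\left(\frac{1}{\log 2}+o(1)\right)\log n .
\end{align}
These estimates come from comparing the exponents of $2$ on the two sides of \eqref{eq}.
As far as we know, their order of magnitude has not been improved.

Concerning the number of solutions, Luca proved the following.

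\begin{theorem}[{\cite{Lu}}]\label{Luca}
The number of integers $n\le X$ which occur in a solution of \eqref{eq} is at most $X^{o(1)}$ as $X\to\infty$.
\end{theorem}

A smaller bound follows from later results.
The products of factorials are called Jordan--P\'olya numbers.
By De Koninck, Doyon, Razafindrasoanaivolala and Verreault \cite{DDRV}, there are $\exp((\log Y)^{1/2+o(1)})$ of them up to $Y$.
The pair $(n,a_1)$ is determined by $k$ and $J$, and $J\le n^k$. Hence \eqref{BRbound} and \eqref{Habound} give
\begin{align}\label{old}
E(X)\le\exp\left((\log X)^{1/2+o(1)}\right),\qquad E_2(X)\le(\log X)^{1+o(1)}.
\end{align}
If $r=2$ and $k$ is fixed, then \eqref{eq} is a polynomial-factorial equation.
In this case, a theorem of Bui, Pratt and Zaharescu \cite{BPZ} lowers the exponent of $\log X$ in \eqref{old} to $33/34$.

Our first main result proves \eqref{question} for arbitrary $r$.
The second one replaces the two bounds in \eqref{old} by $(\log X)^{o(1)}$ and $O((\log\log X)^4)$.
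Both rest on the fact that the first few primes together account for a much larger part of a factorial than the prime $2$ alone.
The statements are given in Section 2.
Section 3 contains their consequences for binomial coefficients and for products of consecutive integers, and Section 4 contains the proofs.

\section{Main results}
We begin with the gap, which we compare with the second largest parameter $a_2$.

\begin{theorem}\label{gap}
Let $\varepsilon>0$. Then all but finitely many solutions of \eqref{eq} satisfy
\begin{align}\label{gapineq}
n-a_1<\varepsilon\log a_2 .
\end{align}
In particular, the solutions of \eqref{eq} satisfy
\begin{align}\label{gapcor}
n-a_1=o(\log\log n),\qquad a_2=o(\log n)
\end{align}
as $n\to\infty$, uniformly in $r$.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{gap} depends on a variant of Roth's theorem. It gives no bound for the size of the exceptional solutions, and no rate in \eqref{gapcor}.
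\end{remark}

The next theorem counts the solutions. Its proof is elementary.

\begin{theorem}\label{count}
There are effectively computable absolute constants $C_1,C_2>0$ such that the following estimates hold for all $X\ge C_2$.

$({\rm i})$ We have
\[
E(X)\le\exp\left(C_1\frac{\log\log X}{\log\log\log X}\right).
\]

$({\rm ii})$ For every fixed $r\ge 2$, we have $E_r(X)\ll_r(\log\log X)^{r+2}$.
\end{theorem}

\begin{remark}
Theorems \ref{gap} and \ref{count} do not show that \eqref{eq} has finitely many solutions.
For instance, they leave open the possibility of a very thin infinite sequence of solutions with $a_1=n-2$.
\end{remark}

Theorem \ref{count} is deduced from the following statement, in which no factorial equation appears.
It says that $(n)_k$ is rarely a small multiple of a given integer, provided that a few primes carry a noticeable part of that integer.

\begin{theorem}\label{cluster}
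Let $k\ge 2$, and let $N_1,N_2$ be coprime positive integers with $N_1\ge(e\cdot k!)^{12}$.
Then the number of integers $n\ge k$ satisfying
\begin{align}\label{clustercond}
N_1N_2\mid (n)_k,\qquad (n)_k\le N_1^{2k/3}N_2
\end{align}
is at most
\[
k^{\omega(N_1)}\left(1+\frac{4\log N_2}{\log N_1}\right).
\]
\end{theorem}

\begin{example}
Consider Sur\'anyi's equation $a!\,b!=c!$ with $2\le a\le b\le c-2$.
By Theorem \ref{gap}, its solutions satisfy $c-b=o(\log\log c)$ and $a=o(\log c)$.
Since $b$ and $c$ determine $a$, Theorem \ref{count} shows that there are $O((\log\log X)^4)$ solutions with $c\le X$.
\end{example}

\section{Application to binomial coefficients and consecutive integers}
Suppose that an inner entry of Pascal's triangle is a Jordan--P\'olya number, that is,
\begin{align}\label{binom}
\binom nk=b_1!\cdots b_s!,\qquad 2\le k\le\frac n2,\qquad b_1,\ldots,b_s\ge2 .
\end{align}
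Then $n!=(n-k)!\,k!\,b_1!\cdots b_s!$.
From $b_i!\le 2^n$ we see that $b_i\le n/2\le n-k$ if $n$ is large.
Apart from finitely many cases, \eqref{binom} is thus a solution of \eqref{eq} with $a_1=n-k$ and $r=s+2$.
Theorem \ref{gap} gives $k=o(\log\log n)$.
Theorem \ref{count} shows that only $(\log X)^{o(1)}$ of the first $X$ rows contain such an entry.

\begin{example}
We have $\binom42=3!$ and $\binom{10}3=\binom{16}2=5!$.
Take $s=1$ in \eqref{binom}. It follows that the equation $\binom nk=m!$ has $O((\log\log X)^5)$ solutions with $4\le 2k\le n\le X$.
\end{example}

We turn to the factorials which can be written as a product of consecutive integers in a second way.

\begin{example}
Consider the equation
\begin{align}\label{consec}
m!=(x+1)(x+2)\cdots(x+k),\qquad k\ge2,\quad x\ge m\ge 2,
\end{align}
where the length $k$ is not prescribed.
This is \eqref{eq} with $r=2$ and $(n,a_1,a_2)=(x+k,x,m)$.
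By \eqref{gapineq}, we have $k=o(\log m)$.
If $m\le N$, then $n\le N!$. Applying Theorem \ref{count} with $X=N!$, we find that \eqref{consec} has $O((\log N)^4)$ solutions with $m\le N$, all lengths being counted together.
\end{example}

\section{Proof of main results}
\subsection{Preliminaries on the size of a solution}
The geometric mean of the $k$ largest elements of $\{1,\ldots,n\}$ is at least $(n!)^{1/n}$. Hence
\begin{align}\label{lowerfalling}
(n)_k\ge\left(\frac ne\right)^k\qquad(1\le k\le n).
\end{align}
We also need the estimates of Chebyshev and Mertens,
\begin{align}\label{CM}
\sum_{p\le t}\log p<2t,\qquad \sum_{p\le t}\frac{\log p}{p}=\log t+O(1)\qquad(t\ge2).
\end{align}
The first lemma is a classical observation, much used by Erd\H{o}s.

\begin{lemma}\label{local}
Let $1\le k\le n$. For every prime $p$, there is $j_p\in\{0,1,\ldots,k-1\}$ such that
\[
v_p(n-j_p)\ge v_p((n)_k)-v_p((k-1)!).
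\]
\end{lemma}
\begin{proof}
Choose $j_p$ for which $v_p(n-j_p)$ is maximal. For every other $j$ in $\{0,\ldots,k-1\}$ we have $v_p(n-j)\le v_p(j-j_p)$.
The sum of these valuations is at most $v_p(j_p!\,(k-1-j_p)!)$, and this does not exceed $v_p((k-1)!)$.
\end{proof}

The second lemma is a weak form of \eqref{BRbound} and \eqref{Habound}. We include a proof, which follows the idea of \cite{E2,BR}.

\begin{lemma}\label{size}
There is an effectively computable absolute constant $C_3$ such that every solution of \eqref{eq} with $n\ge C_3$ satisfies
\[
k\le2\log\log n,\qquad a_2\le5\log n,\qquad \log a_2\le 2\log\log n .
\]
\end{lemma}
\begin{proof}
Lemma \ref{local} with $p=2$ gives $v_2(J)\le k+(\log n)/\log2$.
For $a\ge2$ we have $v_2(a!)\ge\lfloor a/2\rfloor\ge a/3$, and so
\begin{align}\label{size1}
a_2\le3k+\frac{3\log n}{\log2}.
\end{align}
Moreover, $v_2(a!)=a+O(\log a)$ and $\log a!\le a\log a$.
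Thus there is an absolute constant $C_4\ge1$ such that $\log a!\le v_2(a!)\log(C_4a)$ for all $a\ge2$.
Summing over $a=a_2,\ldots,a_r$, we get $\log J\le v_2(J)\log(C_4a_2)$. Together with \eqref{lowerfalling}, this yields
\begin{align}\label{size2}
k\log\frac{n}{eC_4a_2}\le\frac{\log n}{\log2}\,\log(C_4a_2).
\end{align}

A prime in the interval $(n-k,n]$ would divide $n!$ and none of the $a_i!$.
Hence there is no such prime, and the prime number theorem gives $k=o(n)$.
By \eqref{size1} we have $a_2=o(n)$, so the logarithm on the left-hand side of \eqref{size2} is at least $1$ for large $n$.
Then \eqref{size2} and \eqref{size1} show that $k$ and $a_2$ are $O((\log n)^2)$.
Using \eqref{size2} again, we get $k\ll\log\log n$. Now \eqref{size1} gives $a_2\le5\log n$ for large $n$, and hence $\log a_2\le2\log\log n$.
A last application of \eqref{size2} gives $k\le2\log\log n$ for large $n$, because $1/\log2<2$.
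\end{proof}

\begin{lemma}\label{smooth}
For every integer $a$ and every real number $y$ with $a\ge y\ge2$, we have
\begin{align}\label{smooth1}
\log[a!]_y=a\log y+O(a).
\end{align}
Moreover, there is an absolute constant $C_5\ge3$ with the following property.
Let $y\ge C_5$ and $J=b_1!\cdots b_s!$, where $2\le b_i\le B$ for all $i$. Then
\begin{align}
\log[J]_y&\ge\frac{\log y}{2}\sum_{b_i>y}b_i,\label{smooth2}\\
\log[J]_y&\ge\min\left\{1,\frac{\log y}{2\log B}\right\}\log J.\label{smooth3}
\end{align}
\end{lemma}
\begin{proof}
Formula \eqref{smooth1} follows from $a/p-1\le v_p(a!)\le a/(p-1)$ and \eqref{CM}.
Choose $C_5\ge 3$ so that $\log[a!]_y\ge\frac12a\log y$ whenever $a\ge y\ge C_5$. This proves \eqref{smooth2}.

It suffices to check \eqref{smooth3} for each factor of $J$.
If $b_i\le y$, then $[b_i!]_y=b_i!$.
If $b_i>y$, then $\log[b_i!]_y\ge\frac12b_i\log y$ and $\log b_i!\le b_i\log B$.
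\end{proof}

\subsection{Reduction of Theorem \ref{gap} to Roth's theorem with moving targets}
For a rational number $\alpha=u/w$ in lowest terms, put $H(\alpha):=\max\{|u|,|w|\}$.
We write $|\cdot|_\infty$ for the ordinary absolute value.
The following is the rational case of a theorem of Vojta \cite{Vo}; see also \cite[Section 6.5]{BG}.

\begin{theorem}[Vojta]\label{Vojta}
Let $S$ be a finite set of places of $\mathbb Q$, and let $\kappa>2$.
There do not exist rational numbers $\beta_l$ and $\alpha_{l,v}$ $(l\ge1,\ v\in S)$ such that
\[
1+\sum_{v\in S}\log H(\alpha_{l,v})=o(\log H(\beta_l))\qquad(l\to\infty)
\]
and
\[
\prod_{v\in S}\min\{1,|\beta_l-\alpha_{l,v}|_v\}\le H(\beta_l)^{-\kappa}\qquad\text{for all } l\ge1.
\]
\end{theorem}

For fixed $k$, the next lemma is due to Mahler \cite{Ma}, who used the $p$-adic Roth theorem. Theorem \ref{Vojta} allows $k$ to grow with $n$.

\begin{lemma}\label{Mahler}
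Let $y\ge2$ and $\eta>0$ be fixed.
There is no infinite sequence of pairs $(n,k)$ with $1\le k\le n$, $n\to\infty$ and $\log k=o(\log n)$, all of which satisfy
\[
\left[\binom nk\right]_y\ge n^{1+\eta}.
\]
\end{lemma}
\begin{proof}
Suppose that such a sequence exists, and let $(n,k)$ be one of its terms.
Take $j_p$ as in Lemma \ref{local}. Then $v_p(\binom nk)\le v_p(n-j_p)$, and hence
\begin{align}\label{M1}
\prod_{p\le y}|n-j_p|_p\le n^{-1-\eta}.
\end{align}
Let $S$ consist of $\infty$ and the primes $p\le y$. Put
\[
\beta:=\frac1{n+1},\qquad\alpha_\infty:=0,\qquad\alpha_p:=\frac1{j_p+1}\quad(p\le y).
\]
We claim that
\begin{align}\label{M2}
\min\{1,|\beta-\alpha_p|_p\}\le k^2|n-j_p|_p\qquad(p\le y).
\end{align}
Observe that $|j_p+1|_p\ge1/k$.
If $|n-j_p|_p\ge|j_p+1|_p$, then the right-hand side of \eqref{M2} is at least $1$.
Otherwise $|n+1|_p=|j_p+1|_p$, and \eqref{M2} follows from
\[
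\beta-\alpha_p=\frac{j_p-n}{(n+1)(j_p+1)}.
\]

By \eqref{M1} and \eqref{M2}, all terms with large $n$ satisfy
\[
\prod_{v\in S}\min\{1,|\beta-\alpha_v|_v\}\le\frac{k^{2y}}{(n+1)\,n^{1+\eta}}\le H(\beta)^{-2-\eta/2}.
\]
On the other hand, $H(\alpha_v)\le k$ for every $v\in S$. This contradicts Theorem \ref{Vojta}.
\end{proof}

We now prove Theorem \ref{gap}.
Suppose that infinitely many solutions of \eqref{eq} satisfy $k\ge\varepsilon\log a_2$.
Each $n$ occurs in finitely many solutions, so there is a sequence of such solutions with $n\to\infty$.
Fix $y\ge C_5$ with $\varepsilon\log y\ge4$. Since $k\ge2$, we have
\[
\min\left\{1,\frac{\log y}{2\log a_2}\right\}\ge\min\left\{1,\frac{\varepsilon\log y}{2k}\right\}\ge\frac2k .
\]
By \eqref{smooth3} and \eqref{lowerfalling}, it follows that
\[
\log[J]_y\ge\frac2k\log J\ge2\log n-2.
\]
Lemma \ref{size} gives $\log k!=o(\log n)$. Since $\binom nk=J/k!$, we obtain
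\[
\left[\binom nk\right]_y\ge\frac{[J]_y}{k!}\ge n^{3/2}
\]
for large $n$. This contradicts Lemma \ref{Mahler}, and \eqref{gapineq} is proved.

The first estimate in \eqref{gapcor} follows from \eqref{gapineq} and Lemma \ref{size}.
For the second one, we use $a_2^{a_2/2}\le a_2!\le J\le n^k$. Together with \eqref{gapineq}, this gives $a_2<2\varepsilon\log n$.
As $\varepsilon$ is arbitrary, Theorem \ref{gap} follows. \qed

\subsection{Proof of Theorem \ref{cluster}}
We estimate the product of the differences of the integers in question.
This way of averaging over pairs appears in the work of Lenstra \cite{Le}, Cilleruelo and C\'ordoba \cite{CC}, and Konyagin and Steger \cite{KS}.
In our situation the plain average is just too weak to give a bound. The missing margin comes from fixing the residues at the primes dividing $N_1$.

For $i=1,2$, put $M_i:=N_i/\gcd(N_i,(k-1)!)$.
The two greatest common divisors are coprime, so their product divides $(k-1)!$. Therefore
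\begin{align}\label{MN}
\log M_1+\frac1k\log M_2\ge\log N_1+\frac1k\log N_2-\log k!.
\end{align}

Let $n$ satisfy \eqref{clustercond}, and take $j_p=j_p(n)$ as in Lemma \ref{local}. Then
\begin{align}\label{congr}
n\equiv j_p(n)\pmod{p^{v_p(M_1M_2)}}
\end{align}
for every prime $p$. Moreover, \eqref{lowerfalling} and \eqref{clustercond} give
\[
1\le n\le Z:=eN_1^{2/3}N_2^{1/k}.
\]
We divide these integers $n$ into at most $k^{\omega(N_1)}$ classes according to the vector $(j_p(n))_{p\mid N_1}$.
Let $n_1<\cdots<n_m$ be the elements of one class. It is enough to show that
\begin{align}\label{mbound}
m\le1+\frac{4\log N_2}{\log N_1}.
\end{align}

Consider the positive integer
\[
\Delta:=\prod_{1\le h<h'\le m}(n_{h'}-n_h)\le Z^{m(m-1)/2}.
\]
By \eqref{congr}, each of its factors is divisible by $M_1$.
Next let $p\mid M_2$, and for $0\le j<k$ let $m_j$ be the number of $h$ with $j_p(n_h)=j$.
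By \eqref{congr} and the Cauchy--Schwarz inequality, the number of factors of $\Delta$ divisible by $p^{v_p(M_2)}$ is at least
\[
\sum_{j=0}^{k-1}\binom{m_j}2\ge\frac m2\left(\frac mk-1\right)\ge\frac m2\left(\frac{m-1}k-1\right).
\]
Since $M_1$ and $M_2$ are coprime, we get
\[
\frac{m(m-1)}2\log Z\ge\log\Delta\ge\frac{m(m-1)}2\left(\log M_1+\frac1k\log M_2\right)-\frac m2\log M_2,
\]
that is,
\begin{align}\label{average}
(m-1)\left(\log M_1+\frac1k\log M_2-\log Z\right)\le\log M_2\le\log N_2 .
\end{align}
By \eqref{MN} and the assumption on $N_1$, we have
\[
\log M_1+\frac1k\log M_2-\log Z\ge\frac13\log N_1-\log(e\cdot k!)\ge\frac14\log N_1 .
\]
Hence \eqref{average} implies \eqref{mbound}, and Theorem \ref{cluster} is proved. \qed

\subsection{Common divisors of products of factorials}
From now on $X$ is sufficiently large, and we put
\[
\Lambda:=\log\log X,\qquad y:=\Lambda^{1/2}.
\]
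In particular, $y\ge C_5$.
There are far too many Jordan--P\'olya numbers to be treated one by one.
The next lemma shows that each of them is a small multiple of an integer taken from a short list.

\begin{lemma}\label{family}
There is a set $\mathcal F$ of pairs of positive integers, with at most $\exp(O(\Lambda/\log\Lambda))$ elements, which has the following property.
Let $J=b_1!\cdots b_s!$, where $s\ge1$, $2\le b_i\le5\log X$ for all $i$, and $\log J\le(\log X)^2$.
Then there is $(N_1,N_2)\in\mathcal F$ such that
\begin{align*}
&({\rm a})\ \ N_1=[N_1]_y\ \text{ and }\ [N_2]_y=1,\\
&({\rm b})\ \ N_1N_2\mid J\ \text{ and }\ J\le N_1^{4/3}N_2,\\
&({\rm c})\ \ \log N_1\ge\tfrac9{10}\log[J]_y.
\end{align*}
\end{lemma}
\begin{proof}
We attach certain data to $J$, define $N_1$ and $N_2$ in terms of these data only, and count the possible data at the end.

Put $U:=\log[J]_y$, so that $\log2\le U\le(\log X)^2$.
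Let $V$ be the integral power of $2$ with $V\le U<2V$. There are $O(\Lambda)$ possible values of $V$.

We first treat the primes $p\le y$. Put
\[
f_p:=\left\lfloor\frac{10y\,v_p(J)\log p}{V}\right\rfloor,\qquad
N_1:=\prod_{p\le y}p^{\lceil f_pV/(10y\log p)\rceil}.
\]
Then $0\le f_p\le20y$. Since $v_p(J)$ is an integer, $N_1$ divides $J$.
Each prime contributes at most $V/(10y)$ to $U-\log N_1$, and so
\begin{align}\label{N1}
\log N_1\ge U-\frac V{10}\ge\frac9{10}U.
\end{align}
This is (c).

For the primes $p>y$, we use the non-increasing function
\[
F(t):=\sum_{b_i>t}b_i\qquad(t\ge y).
\]
It vanishes for $t\ge5\log X$, and \eqref{smooth2} gives
\begin{align}\label{Fy}
F(y)\le\frac{2U}{\log y}\le\frac{4V}{\log y}.
\end{align}
For every $p>y$, we have
\begin{align}\label{vpF}
\int_p^\infty\frac{F(t)}{t^2}\,dt=\sum_{b_i>p}\left(\frac{b_i}p-1\right)\le v_p(J).
\end{align}
By \eqref{CM},
\[
\sum_{p>y}\log p\int_p^\infty\frac{F(t)}{t^2}\,dt
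=\sum_{b_i>y}\ \sum_{y<p<b_i}\left(\frac{b_i}p-1\right)\log p
=\sum_{b_i>y}b_i\log\frac{b_i}y+O(F(y)).
\]
By Stirling's formula and \eqref{smooth1},
\[
\log J-U=\sum_{b_i>y}\left(\log b_i!-\log[b_i!]_y\right)=\sum_{b_i>y}b_i\log\frac{b_i}y+O(F(y)).
\]
Since $y$ is large, the last two formulas and \eqref{Fy} show that
\begin{align}\label{mass}
\sum_{p>y}\log p\int_p^\infty\frac{F(t)}{t^2}\,dt\ge\log J-U-\frac V{10}.
\end{align}

Next we approximate $F$ from below by a staircase function. Put
\[
T:=\left\lceil\frac{320\Lambda}{\log y}\right\rceil,\qquad
\delta:=\frac{4V}{T\log y},\qquad
t_l:=y\,e^{2\Lambda l/T}\quad(0\le l\le T).
\]
Note that $t_0=y$ and $t_T=y(\log X)^2\ge5\log X$.
For $1\le l\le T$, let $g_l:=\lfloor F(t_l)/\delta\rfloor$. By \eqref{Fy} we have $F(y)\le T\delta$, and hence
\begin{align}\label{gl}
T\ge g_1\ge g_2\ge\cdots\ge g_T\ge0.
\end{align}
Define $G(t):=\delta g_l$ for $t_{l-1}\le t<t_l$, and $G(t):=0$ for $t\ge t_T$.
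On the interval $[t_{l-1},t_l)$ we have
\[
0\le F(t)-G(t)\le F(t_{l-1})-F(t_l)+\delta .
\]
Summing over $l$, we obtain
\[
\int_y^\infty(F(t)-G(t))\,\frac{dt}t\le\frac{2\Lambda}T\,(F(y)+T\delta)\le4\Lambda\delta\le\frac V{20}.
\]
Exchanging the sum and the integral and using \eqref{CM}, we deduce that
\begin{align}\label{loss}
\sum_{p>y}\log p\int_p^\infty\frac{F(t)-G(t)}{t^2}\,dt\le2\int_y^\infty(F(t)-G(t))\,\frac{dt}t\le\frac V{10}.
\end{align}

Now put
\[
N_2:=\prod_{p>y}p^{e_p},\qquad e_p:=\left\lceil\int_p^\infty\frac{G(t)}{t^2}\,dt\right\rceil .
\]
The product is finite, and (a) is clear. By \eqref{vpF} and $G\le F$, the integer $N_2$ divides $J$.
Combining \eqref{N1}, \eqref{mass} and \eqref{loss}, we get
\[
\log J-\log(N_1N_2)\le\frac{3V}{10}\le\frac{3U}{10}\le\frac13\log N_1 .
\]
Thus (b) holds.

The pair $(N_1,N_2)$ is determined by $V$, $(f_p)_{p\le y}$ and $(g_l)_{1\le l\le T}$.
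There are $\binom{2T}T\le4^T$ sequences satisfying \eqref{gl}.
Hence the number of pairs is at most
\[
O(\Lambda)\cdot(20y+1)^y\cdot4^T=\exp\left(O\left(\frac\Lambda{\log\Lambda}\right)\right),
\]
as required.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{count}}
We first prove (i).
We may discard the solutions in which $n$ is below an absolute constant.
Consider any remaining solution with $n\le X$.
By Lemma \ref{size}, we have $k\le2\Lambda$, $a_2\le5\log X$ and $\log J\le k\log n\le(\log X)^2$.
Let $(N_1,N_2)\in\mathcal F$ be the pair given by Lemma \ref{family}.
By (c), \eqref{smooth3} and Lemma \ref{size},
\begin{align}\label{N1large}
\log N_1\ge\frac9{10}\cdot\frac{\log J}{2\log a_2}\ge\frac{\log J}{5\log\log n}.
\end{align}
Since $J\ge n$ and $\log(e\cdot k!)\ll(\log\log n)^2$, this gives $N_1\ge(e\cdot k!)^{12}$ for large $n$.
Since $N_2\le J$, it also gives $\log N_2\le5\Lambda\log N_1$.
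By (a), the integers $N_1$ and $N_2$ are coprime and $\omega(N_1)\le y$.
By (b) and $k\ge2$, the integer $n$ satisfies \eqref{clustercond}.

Theorem \ref{cluster} now shows that each triple $(k,N_1,N_2)$ arises from at most $(2\Lambda)^y(1+20\Lambda)$ values of $n$. Consequently,
\[
E(X)\le O(1)+2\Lambda\cdot{\rm Card}\,\mathcal F\cdot(2\Lambda)^y(1+20\Lambda)\le\exp\left(O\left(\frac\Lambda{\log\Lambda}\right)\right),
\]
which proves (i).

We next prove (ii). Here a simpler list of divisors suffices.
Fix $r$, and discard the solutions in which $n$ is below a constant depending on $r$.
For a remaining solution with $n\le X$, let $A$ be the power of $2$ with $A\le a_2<2A$. Put
\[
d:=\max\left\{1,\left\lfloor\frac{kA}{108r\Lambda}\right\rfloor\right\},\qquad
b_i:=d\left\lfloor\frac{a_i}d\right\rfloor\quad(2\le i\le r).
\]
Write $b_2!\cdots b_r!=N_1N_2$, where $N_1$ is a power of $2$ and $N_2$ is odd. Then $N_1N_2$ divides $J$.
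Since $k\le2\Lambda$, we have $b_2\ge\max\{2,A/2\}$. Hence
\begin{align}\label{N1two}
\log N_1\ge\frac{b_2}3\log2\ge\frac A9 .
\end{align}
Using $\log a_2\le2\Lambda$ and $k\ge2$, we see that
\[
\log\frac J{N_1N_2}\le r(d-1)\log a_2\le\frac{kA}{54}\le\frac k6\log N_1\le\left(\frac{2k}3-1\right)\log N_1 .
\]
Thus \eqref{clustercond} holds. Furthermore,
\[
\log n\le\log J\le ra_2\log a_2\le4rA\log\log n .
\]
Together with \eqref{N1two}, this shows that $\log N_2\le36r\Lambda\log N_1$, and that $N_1\ge(e\cdot k!)^{12}$ if $n$ is large in terms of $r$.
By Theorem \ref{cluster}, each choice of $k$ and $(b_2,\ldots,b_r)$ arises from $O_r(k\Lambda)$ values of $n$.

It remains to count these choices. The number $A$ takes $O(\Lambda)$ values.
When $k$ and $A$ are given, each $b_i$ is a multiple of $d$ in $[0,2A)$, where $d\ge kA/(216r\Lambda)$.
Hence each $b_i$ takes $O_r(\Lambda/k)$ values. We conclude that
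\[
E_r(X)\ll_r\sum_{2\le k\le2\Lambda}\Lambda\cdot\left(\frac\Lambda k\right)^{r-1}\cdot k\Lambda\ll_r\Lambda^{r+2}.
\]
All the constants in this argument are effectively computable, and Theorem \ref{count} is proved. \qed

\end{document}
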